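\documentclass[reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Circle homeomorphisms without Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider circle homeomorphisms with irrational rotation number and one power-law
singularity, whose one-sided orders may differ. We prove that if one order is larger than $1$
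and the other is smaller, then for almost every rotation number \emph{no} such map has a
Lyapunov exponent: the positive and negative parts of $\log Df$ both have infinite integral, and
no orbit has a finite exponent. For all the remaining pairs of orders the exponent exists and
vanishes, whatever the rotation number. Finally we show that the first statement cannot be
extended to all irrational rotation numbers.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of Lyapunov exponents for one-dimensional maps with
singularities. For a smooth interval map with non-flat critical points, Przytycki \cite{p93}
showed that $\log|Df|$ is integrable with respect to every ergodic measure which is not carried
by an attracting cycle. For circle homeomorphisms without periodic points one expects more,
namely that the unique invariant measure has exponent zero. This is classical for
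diffeomorphisms and for maps with break points \cite{hermanihes}. For critical circle maps it is a
theorem of de Faria and Guarino \cite{dFG}, who derived it from the real bounds of Herman
\cite{herman} and \'Swi\c{a}tek \cite{swiatek}, and who observed that $\log Df$ is then in $L^s$ for
every finite $s$.

In all these results the derivative is bounded. If it is allowed both to vanish and to blow up,
the exponent may fail to exist. Dobbs \cite{dobbs} showed this for cusp maps, and
Olivares-Vinales \cite{OV} constructed a piecewise analytic example with Fibonacci combinatorics,
having non-flat critical points and a Lorenz-like singularity. These maps are not invertible, and
they are specially built. As far as we know, the problem of whether a circle homeomorphism with
power-law singularities must have a Lyapunov exponent has not been settled. We solve it here for
maps with one singular point. The answer is negative, and the failure is not exceptional: for the
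relevant orders it affects \emph{every} map with a typical rotation number.

Let $S^1=\R/\Z$ and let $\alpha,\beta>0$. We denote by $\HH(\alpha,\beta)$ the class of
orientation preserving homeomorphisms $f:S^1\to S^1$ which are $C^1$ with $Df>0$ away from $0$,
and such that
\begin{equation}\label{class}
\log Df(x)=(\alpha-1)\log x+(\beta-1)\log(1-x)+w(x)\quad\mbox{for $0<x<1$,}
\end{equation}
where $w$ has bounded variation. Thus $\alpha$ and $\beta$ are the \emph{orders} of the singular
point on its right and on its left. The class includes the maps which are $C^2$ local
diffeomorphisms away from $0$ and which, on each side of $0$, differ from $f(0)$ by the
corresponding power of a $C^2$ diffeomorphism. We say that the singularity is \emph{mixed} if
$(\alpha-1)(\beta-1)<0$. In that case we define $\kappa>1$ by
\begin{equation}\label{kappa}
\frac{1}{\log\kappa}=\frac{1}{|\log\alpha|}+\frac{1}{|\log\beta|}\,.
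\end{equation}
For an irrational $\rho=[a_1,a_2,\ldots]\in(0,1)$ with convergents $p_n/q_n$, we let
\[
\Lambda(\rho)=\limsup_{n\to\infty}\frac{a_{n+1}}{\log q_n}\,,
\]
where $n$ runs over the even integers if $\alpha<1<\beta$, and over the odd integers if
$\beta<1<\alpha$. A point is called \emph{regular} if its forward orbit avoids $0$. We can now
state the main theorem.

\begin{maintheorem}\label{main}
Let $f\in\HH(\alpha,\beta)$ have a mixed singularity and irrational rotation number $\rho$, and
let $\mu$ be its invariant probability measure. If $\Lambda(\rho)\log\kappa>1$, then
\[
\int_{S^1}(\log Df)^+\,d\mu=\int_{S^1}(\log Df)^-\,d\mu=\infty\,,
\]
and for every regular point $x$ we have
\[
\limsup_{n\to\infty}\frac{1}{n}\,\big|\log Df^n(x)\big|=\infty\,.
\]
Moreover, if $\Lambda(\rho)=\infty$, which is the case for Lebesgue almost every $\rho$, then
$\log Df$ does not belong to $L^s(\mu)$ for any $s>0$.
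\end{maintheorem}

Note that $\alpha$ and $\beta$ may be arbitrarily close to $1$, and that nothing is assumed about
the second derivative or the Schwarzian derivative. A concrete example is the family
\begin{equation}\label{example}
f_t(x)=\sqrt{2x-x^2}+t \pmod 1\,,\qquad 0\le x<1\,,
\end{equation}
for which $\alpha=1/2$, $\beta=2$ and $\kappa=\sqrt2$.

The second theorem shows that a mixed singularity is the only obstruction, and that the exponent
can take no value other than zero, not even $\pm\infty$.

\begin{maintheorem}\label{zero}
Let $f\in\HH(\alpha,\beta)$ have irrational rotation number and invariant probability measure
$\mu$. Suppose either that the singularity is not mixed, or that at least one of the functions
$(\log Df)^\pm$ is $\mu$-integrable. Then $\log Df\in L^1(\mu)$ and $\int\log Df\,d\mu=0$.
\end{maintheorem}

For $C^3$ maps with $\alpha=\beta>1$ this is contained in \cite{dFG}, and the case
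$\alpha=\beta=1$ is the classical one. Together, the two theorems say that \emph{for almost every
rotation number, a map in $\HH(\alpha,\beta)$ has a Lyapunov exponent if and only if
$(\alpha-1)(\beta-1)\ge0$}. Our last result is that the word ``almost'' cannot be dropped.

\begin{maintheorem}\label{exceptional}
Let $f\in\HH(\alpha,\beta)$ have a mixed singularity. There is a dense set of irrational numbers
$\rho$ such that, for some $t$, the map $f+t$ has rotation number $\rho$ and $\log Df$ is
integrable, with zero mean, with respect to the invariant measure of $f+t$.
\end{maintheorem}

\begin{remark}
The mechanism behind Theorem \ref{main} is the following. When $a_{n+1}$ is large, the orbits of
$f^{q_n}$ have to creep through a bottleneck. For a critical circle map the bottleneck is an
almost parabolic point, where the derivative is close to $1$. A mixed singularity offers another
kind of bottleneck, super-attracting on one side and super-repelling on the other, where
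$|\log Df^{q_n}|$ grows exponentially with the number of steps. The main difficulty is to show
that, for one parity of $n$, bottlenecks of the first kind do not occur
(Proposition \ref{noplateau}). This has to be done without real bounds.
The idea that convexity forces the bottleneck to sit at the singular point is familiar from the
work of Khanin and Vul on break points \cite{KV}. Super-exponential scalings caused by unequal
one-sided orders were found, for unimodal maps, by Kozlovski and van Strien \cite{KvS}.
\end{remark}

\subsection{How this article is organized}
In \S\ref{sec:prelim} we collect the classical facts that we need. In \S\ref{sec:zero} we prove
Theorem \ref{zero}. In \S\ref{sec:concave} we study the concavity of the return maps and rule out
almost parabolic bottlenecks. We use this in \S\ref{sec:main} to prove Theorem \ref{main}.
Theorem \ref{exceptional} is proved in \S\ref{sec:exceptional}, and \S\ref{sec:final} lists some
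questions that we leave open.

\section{The rotation number and the invariant measure}\label{sec:prelim}

Let $f\in\HH(\alpha,\beta)$ have irrational rotation number $\rho\in(0,1)$, and let $F:\R\to\R$ be
the lift with translation number $\rho$. We identify functions and measures on $S^1$ with periodic
ones on $\R$, and we write $\varphi=\log Df$. We shall use three facts. The first is Poincar\'e's
theory \cite[Chapter I]{dMvS}, and the other two are in \cite[Theorems 9, 13, 30 and 31]{khin}.

\begin{enumerate}
\item[{\sl Fact 1.}] The map $f$ has a unique invariant probability measure $\mu$. It has no
atoms, and $\supp\mu$ is the set of accumulation points of any backward orbit. The function
$h(x)=\int_0^x d\mu$ is continuous and non-decreasing, and it satisfies $h(x+1)=h(x)+1$ and
$h\circ F=h+\rho$.

\item[{\sl Fact 2.}] We have $q_{n+1}=a_{n+1}q_n+q_{n-1}$, the sign of $q_n\rho-p_n$ is $(-1)^n$,
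and $(q_{n+1}+q_n)^{-1}<|q_n\rho-p_n|<q_{n+1}^{-1}$. In particular
\[
a_{n+1}<\frac{1}{q_n|q_n\rho-p_n|}<a_{n+1}+2\,.
\]

\item[{\sl Fact 3.}] For almost every $\rho$ we have $\log q_n=O(n)$. Given positive numbers
$b_n$, the inequality $a_{n+1}\ge b_n$ has, for almost every $\rho$, infinitely many solutions if
$\sum 1/b_n=\infty$, and finitely many if $\sum 1/b_n<\infty$.
\end{enumerate}

We do not assume that $h$ is injective, that is, wandering intervals are allowed. However, the
singular point cannot lie in the interior of one.

\begin{lemma}\label{recurrent}
The backward orbit of $0$ accumulates at $0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{recurrent}]
Otherwise $0\notin\supp\mu$, by Fact 1. We can then modify $f$ in a neighbourhood of $0$ disjoint
from $\supp\mu$, and obtain a $C^1$ diffeomorphism whose derivative has bounded variation. This
diffeomorphism agrees with $f$ on the proper compact invariant set $\supp\mu$. So it has rotation
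number $\rho$ and is not minimal, which contradicts Denjoy's theorem \cite[Section I.2]{dMvS}.
\end{proof}

\section{Proof of Theorem \ref{zero}}\label{sec:zero}

We approximate $\varphi$ by coboundaries. For even $n$ let $d_n(x)=F^{q_n}(x)-p_n-x$. This is a
continuous periodic function with values in $(0,1)$. Put
\[
\varphi_n(x)=\log d_n(F(x))-\log d_n(x)=\log\frac{F(x+d_n(x))-F(x)}{d_n(x)}\,.
\]
By the invariance of $\mu$ we have $\int\varphi_n\,d\mu=0$. Also
$h(x+d_n(x))-h(x)=q_n\rho-p_n\to0$. Hence $d_n(x)\to0$ unless $h$ is constant on some interval
$[x,x+\varepsilon]$, and the points with this last property form a set of $\mu$-measure zero.
Therefore $\varphi_n\to\varphi$ $\mu$-almost everywhere.

For $0<x<1$ let $\lambda_0(x)=\log(1/x)$ and $\lambda_1(x)=\log(1/(1-x))$, so that
\begin{equation}\label{philambda}
\varphi=(1-\alpha)\lambda_0+(1-\beta)\lambda_1+w\,.
\end{equation}

\begin{lemma}\label{oneside}
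If one of the functions $\lambda_0,\lambda_1$ is $\mu$-integrable, then $\varphi\in L^1(\mu)$ and
$\int\varphi\,d\mu=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{oneside}]
Conjugation by $x\mapsto-x$ interchanges the two sides of $0$, so we may assume that
$\lambda_1\in L^1(\mu)$. We claim that
\begin{equation}\label{domination}
\varphi_n(x)=(1-\alpha)\,\theta_n(x)\,\lambda_0(x)+O\big(1+\lambda_1(x)\big)
\quad\mbox{with $0\le\theta_n(x)\le1$,}
\end{equation}
uniformly in $n$ and $x\in(0,1)$.

If $d_n(x)\le(1-x)/2$, then $\varphi_n(x)=\varphi(y)$ for some $y\in[x,(1+x)/2]$. For such $y$ we
have $0\le\lambda_0(y)\le\lambda_0(x)$ and $0\le\lambda_1(y)\le\lambda_1(x)+\log2$, and
\eqref{domination} follows. If $d_n(x)>(1-x)/2$, then $[x,x+d_n(x)]$ contains the interval
$[(1+3x)/4,(1+x)/2]$, on which $DF$ is comparable to $(1-x)^{\beta-1}$. Hence
$c(1-x)^\beta\le F(x+d_n(x))-F(x)\le1$ for a constant $c>0$, and \eqref{domination} holds with
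$\theta_n(x)=0$. This proves the claim.

If $\alpha\ne1$, the functions $\varphi_n/(1-\alpha)$ have zero mean and, by \eqref{domination},
a common integrable lower bound. By Fatou's lemma $\varphi$ is integrable, and then so is
$\lambda_0$, by \eqref{philambda}. Thus, whether or not $\alpha=1$, the functions $|\varphi_n|$
have a common integrable upper bound, and we conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
If the singularity is mixed then, up to bounded terms, $\varphi^+$ and $\varphi^-$ are positive
multiples of $\lambda_0$ and $\lambda_1$ in some order, and Lemma \ref{oneside} applies.

Otherwise we use that $\inf\varphi\le\varphi_n\le\sup\varphi$. If $\alpha=\beta=1$, both bounds are
finite and dominated convergence gives the result. In the remaining cases one of the two bounds is
finite, so $\varphi\in L^1(\mu)$ by Fatou's lemma. The first two terms on the right-hand side of
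\eqref{philambda} never have opposite signs, so each of them is integrable. At least one has a
non-zero coefficient, and Lemma \ref{oneside} applies again.
\end{proof}

\section{The concavity of the return maps}\label{sec:concave}

Throughout this section we assume that $\alpha<1<\beta$. We fix a reduced fraction $p/q$ with
$q\ge3$ and an integer $a\ge1$ such that
\begin{equation}\label{standing}
\delta=q\rho-p>0\qquad\mbox{and}\qquad a<\frac{1}{q\delta}<a+2\,,
\end{equation}
and we let $G=F^q-p$. Then $h\circ G=h+\delta$, so that $G(x)>x$ for all $x$.

\subsection{Cells}
Every integer $k$ can be written uniquely as $k=mq-jp$ with $m\in\Z$ and $0\le j<q$. Let
$u_k=F^{-j}(m)$. These are the singular points of $G$. Since $\rho=p/q+\delta/q$, we have
$h(u_k)=k/q-j\delta/q$, and so
\begin{equation}\label{huk}
\frac kq-\delta<h(u_k)\le\frac kq\,.
\end{equation}
As $\delta<1/q$, the sequence $(u_k)$ is increasing. Moreover $u_0=0$ and $u_{k+q}=u_k+1$. We call
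the intervals $I_k=(u_k,u_{k+1})$ the \emph{cells}. By \eqref{standing} and \eqref{huk},
\begin{equation}\label{cellsize}
(a-1)\delta<\mu(I_k)<(a+3)\delta\,.
\end{equation}
We shall repeatedly use the identity
\begin{equation}\label{drift}
h(F^j(x))-\frac{k+jp}{q}=\Big(h(x)-\frac kq\Big)+\frac{j\delta}{q}\,,
\end{equation}
together with the fact that $k+jp$ runs over all residues modulo $q$ as $j$ runs from $0$ to
$q-1$. For instance, for these $j$ the set $h(F^j(I_k))$ is contained in the open interval with
endpoints $(k+jp-1)/q$ and $(k+jp+2)/q$. Hence each point of the circle is covered by at most
three of the intervals $F^j(I_k)$, $0\le j<q$. None of these intervals contains an integer.

Let $V$ be the total variation of $w$, let $K=e^{3V}$, and let $\nu$ be the (infinite) measure on
the circle with density
\[
N(x)=\frac{1-\alpha}{x}+\frac{\beta-1}{1-x}>0\,,\qquad 0<x<1\,.
\]
By \eqref{class} we have $\varphi(x)-\varphi(y)=\nu([x,y])+w(x)-w(y)$ for $0<x<y<1$. The chain
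rule now gives, for any two points $x\le y$ in the same cell,
\begin{equation}\label{basic}
\sum_{j=0}^{q-1}\nu\big(F^j[x,y]\big)\;\le\;\log\Big(K\,\frac{DG(x)}{DG(y)}\Big)\,.
\end{equation}
In particular $DG(y)\le K\,DG(x)$, and consequently
\begin{equation}\label{secant}
\frac1K\,DG(y)\;\le\;\frac{G(y)-G(x)}{y-x}\;\le\;K\,DG(x)\qquad\mbox{for $x<y$.}
\end{equation}
In the first inequality $x$ may be the left endpoint of the cell, and in the second $y$ may be its
right endpoint.

\begin{lemma}\label{power}
Let $C=K^{2+\beta}$. If $(u,v)$ is a cell and $u<x<y<v$, then
\[
\frac{G(y)-G(u)}{G(x)-G(u)}\le C\Big(\frac{y-u}{x-u}\Big)^{\alpha}
\qquad\mbox{and}\qquad
\frac{G(v)-G(y)}{G(v)-G(x)}\le C\Big(\frac{v-y}{v-x}\Big)^{\beta}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{power}]
Say that a positive function $\psi$ is \emph{almost decreasing} if $\psi(y)\le K\psi(x)$ whenever
$x<y$. Suppose that $g$ is continuous on $[u,v]$ and that $Dg(t)=(t-u)^{\gamma-1}\psi(t)$, with
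$\gamma>0$ and $\psi$ almost decreasing. Then
\[
\frac{g(x)-g(u)}{(x-u)^\gamma}=\int_0^1s^{\gamma-1}\,\psi\big(u+s(x-u)\big)\,ds
\]
is almost decreasing too. In other words, $g$ satisfies the first inequality of the lemma with
constant $K$ and exponent $\gamma$. In the same way, if $Dg(t)=(v-t)^{\gamma-1}\psi(t)$, then $g$
satisfies the second inequality with constant $K$ and exponent $\gamma$.

Take $0\le j<q$ with $F^j(u)\in\Z$, and write $G=(F^{q-j-1}-p)\circ F\circ F^j$. The two outer
factors have almost decreasing derivative on the relevant intervals, by the argument that gave
\eqref{basic}. So the observation above applies to them with $\gamma=1$. It applies to the middle
factor with $\gamma=\alpha$, because $(1-t)^{\beta-1}e^{w(t)}$ is almost decreasing on $(0,1)$.
Composing, we get the first inequality with constant $K^{2+\alpha}\le C$. For the second one we
take $j$ with $F^j(v)\in\Z$, and use that $t^{\alpha-1}e^{w(t)}$ is almost decreasing.
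\end{proof}

\subsection{There are no almost parabolic bottlenecks}
Consider the lower Riemann sum
\[
S_q=\sum_{k=0}^{q-1}|I_k|\,\inf_{I_k}N\,.
\]

\begin{lemma}\label{riemann}
We have $S_q\to\infty$ as $q\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{riemann}]
By Lemma \ref{recurrent}, the backward orbit of $0$ accumulates at $0$ from at least one side.
Suppose that this is the right side. Then the orbit contains points $s_0>s_1>\cdots$ of $(0,1)$
with $s_{i+1}\le s_i/2$. Given $m$, the points $s_0,\ldots,s_m$ are endpoints of cells for all
large $q$. Lower sums increase under refinement, so
\[
S_q\ge\sum_{i=0}^{m-1}(s_i-s_{i+1})\,\frac{1-\alpha}{s_i}\ge\frac{(1-\alpha)m}{2}\,.
\]
On the left side the argument is the same, with $\beta-1$ in place of $1-\alpha$.
\end{proof}

The next proposition is the heart of the paper. It says that, inside a cell, the derivative of $G$
along an orbit passes from very large to very small values in a bounded number of steps.

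\begin{prop}\label{noplateau}
For each $L\ge1$ there exists $Q=Q(f,L)$ with the following property. If $q\ge Q$, if the points
$x$ and $G^5(x)$ lie in the same cell, and if $DG(x)\le L$, then $DG(G^5(x))<1/L$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{noplateau}]
Suppose that $x,G^5(x)\in I_{k_0}$, that $DG(x)\le L$ and that $DG(G^5(x))\ge1/L$. We are going to
bound $S_q$ in terms of $K$ and $L$, which is enough by Lemma \ref{riemann}. To do so we find, in
every cell, a part of definite relative length, in such a way that the union of all these parts
has bounded $\nu$-measure.

\smallskip
\noindent\emph{Step 1: spreading the hypothesis to all cells.}
Let $\tau=h(x)-k_0/q$. By \eqref{huk} we have $\tau+\delta>0$ and $\tau+5\delta\le1/q$. Hence, by
\eqref{huk} again, for each $k$ the interval
\[
J_k=\big\{y:\ \tau+\delta\le h(y)-k/q\le\tau+4\delta\big\}
\]
is contained in $I_k$. By \eqref{drift}, $F^j[x,G^5(x)]$ contains $J_{k_0+jp}$ for $0\le j<q$. So
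\eqref{basic} gives
\[
\sum_{k=0}^{q-1}\nu(J_k)\le\log(KL^2)\,.
\]
Now let $y$ be a point such that $\tau+\delta\le h(y)-k/q\le\tau+3\delta$ for some $k$. By
\eqref{drift}, $F^j(y)\in J_{k+jp}$ for $0\le j<q$. Thus $\log DG(y)$ is a sum of $q$ values of
$\varphi$, one taken in each of the disjoint intervals $J_0,\ldots,J_{q-1}$. Two such sums differ
by at most $\log(KL^2)+V\le\log(K^2L^2)$. The point $G(x)$ is one of these points $y$, and
$(KL)^{-1}\le DG(G(x))\le KL$ by \eqref{basic}. Writing $H=(KL)^3$, we obtain
\begin{equation}\label{core}
H^{-1}\le DG(y)\le H\qquad\mbox{whenever $\tau+\delta\le h(y)-k/q\le\tau+3\delta$.}
\end{equation}

\smallskip
\noindent\emph{Step 2: a definite part of each cell.}
Choose points $y_k$ with $h(y_k)=k/q+\tau+2\delta$ and $y_{k+q}=y_k+1$. Let $\eta=1/(4KH^2)$ and
define
\[
m_k=\frac{u_k+y_k}{2}\,,\qquad z_k=y_k+\eta\,(u_{k+1}-y_k)\,.
\]
Let us drop the index $k$ for a moment and write $I_k=(u,v)$. The four points $G^{-1}(y)$, $y$,
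$G(y)$, $G^2(y)$ belong to $J_k\subset I_k$, and \eqref{core} holds on $[G^{-1}(y),G(y)]$. It
follows that $G(y)-y\le H(y-u)$ and $G(y)-y\le H(v-G(y))$. Since $G(u)>u$ and $G(v)>v$, we deduce
\begin{equation}\label{ends}
G(y)-G(u)\le2H(y-u)\qquad\mbox{and}\qquad G(v)-G(y)\ge\frac{v-y}{2H}\,.
\end{equation}
The first of these inequalities, together with \eqref{secant} on $[u,m]$, gives $DG(m)\le4KH$. By
\eqref{secant} on $[y,z]$ we have $G(z)-G(y)\le KH\eta(v-y)=(v-y)/(4H)$. Subtracting this from the
second inequality in \eqref{ends}, we get $G(v)-G(z)\ge(v-y)/(4H)$. Then \eqref{secant} on $[z,v]$
gives a lower bound for $DG(z)$. In summary,
\begin{equation}\label{mz}
DG(m_k)\le4KH\qquad\mbox{and}\qquad DG(z_k)\ge\frac{1}{4KH}\qquad\mbox{for all $k$.}
\end{equation}
Consider the subintervals $A_k=[G(m_k),G(y_k)]$ and $B_k=[y_k,z_k]$ of $I_k$. By \eqref{secant} and
\eqref{core} we have $|A_k|\ge(y_k-u_k)/(2KH)\ge\eta(y_k-u_k)$. Hence $|A_k|+|B_k|\ge\eta|I_k|$,
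and therefore
\begin{equation}\label{lower}
\eta\,S_q\le\sum_{k=0}^{q-1}\nu(A_k)+\sum_{k=0}^{q-1}\nu(B_k)\,.
\end{equation}

\smallskip
\noindent\emph{Step 3: covering these parts by two orbits of intervals.}
The quantity $h(m_k)-k/q$ is periodic in $k$. Let $k'$ be an index where it is smallest. We claim
that
\[
F^j[m_{k'},G(y_{k'})]\supset A_{k'+jp}\qquad\mbox{for $0\le j<q$.}
\]
This is clear for $j=0$. For $0<j<q$ and $k=k'+jp$, the identity \eqref{drift} gives
\[
h(F^j(m_{k'}))\le h(m_k)+\frac{j\delta}{q}<h(G(m_k))\,,\qquad
h\big(F^j(G(y_{k'}))\big)>h(G(y_k))\,,
\]
and the claim follows because $h$ is non-decreasing. We now apply \eqref{basic} to the points
$m_{k'}$ and $G(y_{k'})$. Using \eqref{core} and \eqref{mz}, we find
$\sum_{k=0}^{q-1}\nu(A_k)\le\log(4K^2H^2)$.

Similarly, let $k''$ be an index where $h(z_k)-k/q$ is largest. For $0<j<q$ and $k=k''+jp$ we have
$h(F^j(G^{-1}(y_{k''})))<h(y_k)$ and $h(F^j(z_{k''}))>h(z_k)$. Hence
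\[
F^j[G^{-1}(y_{k''}),z_{k''}]\supset B_{k''+jp}\qquad\mbox{for $0\le j<q$,}
\]
and \eqref{basic}, \eqref{core} and \eqref{mz} give $\sum_{k=0}^{q-1}\nu(B_k)\le\log(4K^2H^2)$.
Substituting both bounds in \eqref{lower}, we conclude that $S_q\le8KH^2\log(4K^2H^2)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first show that, once the derivative of $G$ is far from $1$, its logarithm grows geometrically
along the orbit, up to the boundary of the cell.

\begin{prop}\label{deep}
Under the assumptions of \S\ref{sec:concave}, there exists $Q_0=Q_0(f)$ with the following
property. If $q\ge Q_0$ and $a\ge10$, then for every regular point $x$ there is an integer
$0\le i\le2a+1$ such that
\[
\big|\log Df^{q}\big(f^{iq}(x)\big)\big|\ge\kappa^{\,a-10}\,.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{deep}]
With $C$ as in Lemma \ref{power}, let
\[
M=\max\big\{C^{1/(1-\alpha)},\,C^{1/(\beta-1)},\,2K\big\}\,,\qquad L=eKM\,,
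\]
and let $Q_0=Q(f,L)$ be given by Proposition \ref{noplateau}.

The forward $G$-orbit of (a lift of) $x$ avoids the points $u_k$, and its image under $h$ is an
arithmetic progression of step $\delta$. By \eqref{cellsize}, the cell containing $x$ contains at
most $a+3$ points of this orbit, and the next cell $(u,v)$ contains at least $a-1$. Let
$x_0<x_1<\cdots<x_{a-2}$ be the first $a-1$ points of the orbit in $(u,v)$. Each of them is of the
form $G^i(x)$ with $i\le2a+1$. Put
\[
l_i=\frac{G(x_i)-G(u)}{x_i-u}\,,\qquad r_i=\frac{G(v)-G(x_i)}{v-x_i}\,.
\]
Since $G(u)>u$ and $G(v)>v$, for $0\le i\le a-3$ we have
\begin{equation}\label{steps}
x_{i+1}-u>l_i\,(x_i-u)\qquad\mbox{and}\qquad v-x_{i+1}<r_i\,(v-x_i)\,.
\end{equation}
We apply Lemma \ref{power} to $x_i$ and $x_{i+1}$. Using \eqref{steps} and $\alpha<1<\beta$, we get
\[
l_{i+1}\le C\,l_i\Big(\frac{x_{i+1}-u}{x_i-u}\Big)^{\alpha-1}\le C\,l_i^{\alpha}\,,\qquad
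r_{i+1}\le C\,r_i\Big(\frac{v-x_{i+1}}{v-x_i}\Big)^{\beta-1}\le C\,r_i^{\beta}\,.
\]
By the choice of $M$, this implies
\begin{equation}\label{recursion}
\frac{l_i}{M}\ge\Big(\frac{l_{i+1}}{M}\Big)^{1/\alpha}\qquad\mbox{and}\qquad
Mr_{i+1}\le(Mr_i)^{\beta}\,.
\end{equation}

Let $b$ be the first index such that $DG(x_b)\le L$, and let $b=a-1$ if there is no such index.

Suppose that $b\ge2$. By \eqref{secant} we have $l_{b-1}\ge L/K=eM$, so \eqref{recursion} gives
$\log(l_1/M)\ge\alpha^{-(b-2)}$. Moreover
\[
G(x_1)-G(x_0)=G(x_1)-x_1\ge(l_1-1)(x_1-u)\ge\frac{l_1}{2}\,(x_1-x_0)\,.
\]
Hence $DG(x_0)\ge l_1/(2K)\ge l_1/M$ by \eqref{secant}, and therefore
\begin{equation}\label{expansion}
\log DG(x_0)\ge\alpha^{-(b-2)}\,.
\end{equation}

Suppose that $b\le a-8$. By Proposition \ref{noplateau} we have $DG(x_{b+5})<1/L$, and so
$Mr_{b+5}\le MK/L=1/e$ by \eqref{secant}. Then \eqref{recursion} gives
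$\log(Mr_{a-3})\le-\beta^{\,a-b-8}$, and in particular $r_{a-3}\le1/2$. By \eqref{steps} we have
$x_{a-2}-x_{a-3}\ge(v-x_{a-3})/2$, while $G(x_{a-2})-G(x_{a-3})\le r_{a-3}(v-x_{a-3})$. Hence
$DG(x_{a-2})\le2Kr_{a-3}\le Mr_{a-3}$ by \eqref{secant}, and therefore
\begin{equation}\label{contraction}
\log DG(x_{a-2})\le-\beta^{\,a-b-8}\,.
\end{equation}

Finally, note that $(b-2)+(a-b-8)=a-10\ge0$. By \eqref{kappa}, at least one of the inequalities
\[
b-2\ge(a-10)\,\frac{\log\kappa}{|\log\alpha|}\,,\qquad
a-b-8\ge(a-10)\,\frac{\log\kappa}{\log\beta}
\]
holds. In the first case \eqref{expansion} applies, and in the second \eqref{contraction} applies.
Either one gives the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\alpha<1<\beta$ and $n$ is even, Fact 2 shows that \eqref{standing} holds for $p/q=p_n/q_n$
and $a=a_{n+1}$. If $\beta<1<\alpha$, we replace $F$ by $x\mapsto1-F(-x)$, which is a lift of a map
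in $\HH(\beta,\alpha)$ with translation number $1-\rho$. For this map \eqref{standing} holds for
$p/q=1-p_n/q_n$ and $a=a_{n+1}$, when $n$ is odd. So in both cases the conclusion of
Proposition \ref{deep} holds for $f$, with $q=q_n$ and $a=a_{n+1}$, for all large $n$ of the parity
used in the definition of $\Lambda(\rho)$ such that $a_{n+1}\ge10$.

Let $0<s\le1$ be such that $s\Lambda(\rho)\log\kappa>1$, and choose $\Lambda'<\Lambda(\rho)$ with
$s\Lambda'\log\kappa>1$. There are infinitely many $n$ of the right parity for which
$q\le e^{a/\Lambda'}$. Along these, $a\to\infty$ and
\begin{equation}\label{diverge}
\frac{\kappa^{\,s(a-10)}}{aq}\longrightarrow\infty\,.
\end{equation}
Since $(2a+2)q\le3aq$, Proposition \ref{deep} and the subadditivity of $t\mapsto t^s$ show that
\[
\sum_{j=0}^{3aq-1}\big|\varphi(f^j(x))\big|^s\ge\kappa^{\,s(a-10)}
\]
for every regular $x$, and hence for $\mu$-almost every $x$. Integrating with respect to $\mu$ and
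using \eqref{diverge}, we see that $\varphi\notin L^s(\mu)$. If $\Lambda(\rho)=\infty$, this holds
for all $0<s\le1$, and therefore for all $s>0$. If we only know that
$\Lambda(\rho)\log\kappa>1$, it holds for $s=1$. By Theorem \ref{zero}, neither $\varphi^+$ nor
$\varphi^-$ is then integrable.

Next, let $x$ be regular and let $i$ be given by Proposition \ref{deep}. The numbers
$\log Df^{iq}(x)$ and $\log Df^{(i+1)q}(x)$ differ by at least $\kappa^{a-10}$. So there is
$1\le m\le3aq$ such that
\[
\frac1m\,\big|\log Df^m(x)\big|\ge\frac{\kappa^{\,a-10}}{6aq}\,.
\]
By \eqref{diverge} with $s=1$, the sequence $\frac1m|\log Df^m(x)|$ is unbounded, as required.

It remains to check that $\Lambda(\rho)=\infty$ almost everywhere. We apply Fact 3 with
$b_n=n\log(n+1)$ for $n$ of the right parity and $b_n=2^n$ for the other $n$, and then again with
$b_n=2^n$ for all $n$. We find that, for almost every $\rho$, there are infinitely many $n$ of the
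right parity with $a_{n+1}\ge n\log(n+1)$. Since $\log q_n=O(n)$ almost everywhere, the proof is
complete.
\end{proof}

If a circle homeomorphism with irrational rotation number is a smooth critical circle map, the
real bounds give $\log Df\in L^s(\mu)$ for all $s$ \cite{dFG}, so that $\mu$ gives very little mass
to small neighbourhoods of the critical point. Mixed singularities are at the opposite extreme.

\begin{coro}\label{modulus}
If $f\in\HH(\alpha,\beta)$ has a mixed singularity and $\Lambda(\rho)=\infty$, then for every
$\gamma>0$ we have
\[
\limsup_{\varepsilon\to0}\ \big(\log(1/\varepsilon)\big)^{\gamma}\,
\mu\big([-\varepsilon,\varepsilon]\big)=\infty\,.
\]
In particular, no power of $1/\log(1/\varepsilon)$ is a modulus of continuity for the
semi-conjugacy $h$.
\end{coro}

\begin{proof}[Proof of Corollary \ref{modulus}]
Otherwise \eqref{class} would give $\mu\{|\varphi|>T\}=O(T^{-\gamma})$ as $T\to\infty$. Then
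$\varphi\in L^s(\mu)$ for $0<s<\gamma$, contrary to Theorem \ref{main}.
\end{proof}

\section{Exceptional rotation numbers}\label{sec:exceptional}

In this section we prove Theorem \ref{exceptional}, by exploiting the bottlenecks of the other
parity. After conjugating by $x\mapsto-x$ if necessary, we assume that $\alpha<1<\beta$. Let $F$ be
a lift of $f$, and let $F_t=F+t$ and $f_t=f+t$. The function $\varphi=\log Df_t$ does not depend on
$t$, and the translation number of $F_t$ is a continuous, non-decreasing and surjective function
of $t$.

Given a reduced fraction $p/q$, let $t(p/q)$ be the smallest parameter with translation number
$p/q$. At this parameter we have $F_t^q(x)-p\le x$ for all $x$, with equality precisely at the
lifts of the periodic points. The point $0$ is not periodic, because otherwise the right-hand
derivative of $F_t^q$ at $0$ would be infinite, and the inequality would fail just to the right of
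$0$. Hence the periodic points form a compact set $P(p/q)$ which avoids $0$, and all of them have
multiplier $1$. In other words, $\varphi$ has zero mean on each periodic orbit. Let
$E(p/q)<\infty$ be the supremum of the means of $|\varphi|$ over these orbits.

\begin{lemma}\label{neighbours}
If $pq'_m-p'_mq=1$ and $q'_m\to\infty$, then $\limsup_mE(p'_m/q'_m)\le E(p/q)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{neighbours}]
The fractions $p'_m/q'_m$ tend to $p/q$ from below, so the parameters $t_m=t(p'_m/q'_m)$ tend to
$t_*=t(p/q)$. Let $O_m$ be any periodic orbit of $f_{t_m}$, and let $\mu_m$ be the uniform
probability measure on it. Passing to a subsequence, we may assume that $\mu_m$ converges weakly to
an $f_{t_*}$-invariant measure $\mu_*$. This measure is carried by $P(p/q)$, so
$\int\varphi\,d\mu_*=0$ and $\int|\varphi|\,d\mu_*\le E(p/q)$. It suffices to show that
$\int|\varphi|\,d\mu_m\to\int|\varphi|\,d\mu_*$.

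Since $F_{t_*}^q(0)-p<0$, there is an open interval $W\ni0$, whose closure avoids $P(p/q)$, such
that $F_{t_m}^q(W)-p$ is disjoint from $W$ for all large $m$. The map $F_{t_m}^q-p$ sends each point
of the lift of $O_m$ to its neighbour on the left, because $qp'_m-pq'_m=-1$. Hence $O_m$ has at
most one point in $W$. As $\varphi$ has zero mean on $O_m$, we get
\[
\int_W|\varphi|\,d\mu_m=\Big|\int_W\varphi\,d\mu_m\Big|
=\Big|\int_{S^1\setminus W}\varphi\,d\mu_m\Big|\,.
\]
The function $\varphi$ is continuous on $S^1\setminus W$, and $\mu_*(\overline W)=0$. So the
right-hand side tends to $|\int\varphi\,d\mu_*|=0$, while $\int_{S^1\setminus W}|\varphi|\,d\mu_m$
tends to $\int|\varphi|\,d\mu_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exceptional}]
Start with any rational number $\xi_0$ and any $0<\varepsilon<1$. By Lemma \ref{neighbours} we can
choose inductively rational numbers $\xi_0>\xi_1>\cdots$, with increasing denominators $Q_k$, such
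that
\[
\xi_k-\xi_{k+1}<\frac{\varepsilon}{2^{k+1}Q_k^2}\qquad\mbox{and}\qquad
E(\xi_{k+1})\le E(\xi_k)+2^{-k-1}\,.
\]
Their limit $\rho$ satisfies $0<\xi_k-\rho<\varepsilon/Q_k^2$ for all $k$. So $\rho$ is irrational,
and it is within $\varepsilon$ of $\xi_0$. The parameters $t(\xi_k)$ decrease to a parameter $t$
with translation number $\rho$. Let $\mu_k$ be the uniform measure on a periodic orbit of
$f_{t(\xi_k)}$. By unique ergodicity, $\mu_k$ converges weakly to the invariant measure $\mu$ of
$f_t$. The function $|\varphi|$, extended by $+\infty$ at $0$, is lower semicontinuous. Therefore
\[
\int|\varphi|\,d\mu\le\liminf_{k\to\infty}\int|\varphi|\,d\mu_k\le E(\xi_0)+1\,,
\]
and the mean of $\varphi$ is zero by Theorem \ref{zero}.
\end{proof}

\section{Further questions}\label{sec:final}

Our results do not give an exact arithmetic criterion, and we make no claim that the threshold
$\Lambda(\rho)\log\kappa>1$ is optimal. The proof uses one large partial quotient at a time, and it
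ignores any cumulative effect of the previous ones.

\begin{question}
For which irrational rotation numbers is $\log Df$ integrable when the singularity is mixed? Does
the answer depend only on $\alpha$ and $\beta$? What happens in the family \eqref{example} at the
golden mean?
\end{question}

Theorem \ref{main} does not tell in which direction the Birkhoff averages are unbounded.

\begin{question}
Under the hypotheses of Theorem \ref{main}, does the sequence $\frac1n\log Df^n(x)$ have upper
limit $+\infty$ and lower limit $-\infty$ for $\mu$-almost every $x$?
\end{question}

Finally, \S\ref{sec:concave} depends on the density $N$ having a constant sign. This is no longer
true for a homeomorphism with an ordinary critical point and, at another place, an ordinary point
of infinite derivative.

\begin{question}
Let $f$ be the composition of a critical circle map with the inverse of another one, and suppose
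that its rotation number is irrational. Must $\log Df$ be integrable with respect to the invariant
measure?
\end{question}

\end{document}
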